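\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LLY}{\mathrm{LLY}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Lin--Lu--Yau Curvature under Arbitrary Reweighting]
{Lin--Lu--Yau Curvature under Arbitrary Reweighting: Expansion, Entropy,
and Harmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
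\subjclass[2020]{05C48, 05C63, 05C81, 60J10}
\keywords{Lin--Lu--Yau curvature, weighted graph, expander, entropy,
hyperfiniteness, Liouville property}

\begin{document}

\begin{abstract}
We prove that no choice of positive edge weights turns a graph of bounded
degree into a nonnegatively curved expander. This answers the question of
Milman, Naor, and Ollivier for weighted graphs, with no lower bound on the
transition probabilities. If the maximum degree is at most $D$ and the
Lin--Lu--Yau curvature is nonnegative, then the lazy walk from any vertex
satisfies
\[
\Ent(X_n)\le108(\log D)^2\frac{n}{\log n}.
\]
A finite graph of this kind splits into pieces of bounded size after deleting
an arbitrarily small fraction of the total edge weight. All constants are
independent of the weights. The stronger conclusions known for unweighted
graphs are false in this generality: we construct a weighted graph of maximum
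degree at most $33$, positively curved on every edge, on which
$\Ent(X_n)\ge n^{1/4-o(1)}$ and the bounded harmonic functions form an
infinite-dimensional space.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A lower bound on discrete Ricci curvature is a local condition, and one wants
to know which global features it excludes. When the edge weights may be chosen
freely, many more graphs satisfy the condition, and the usual consequences can
disappear. This paper shows that one of the main ones, the absence of
expansion, survives every reweighting of a bounded-degree graph. It also shows
that two others, logarithmic entropy growth and the Liouville property, do not.

The curvature we use was defined by Lin, Lu, and Yau \cite{LLY}, following
Ollivier \cite{Ollivier2009}, and was expressed through the Laplacian by
M\"unch and Wojciechowski \cite{MW}. Xia \cite{Xia} proposed to study it over
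all positive edge weights $w$ while keeping the combinatorial metric fixed.
Writing
\[
\kappa_{\LLY}^w(G):=\inf_{e\in E(G)}\kappa_{\LLY}^w(e),
\]
Xia computed $\sup_w\kappa_{\LLY}^w(G)$ when the girth is at least $6$, and
proved that every locally finite tree has a weight with positive curvature on
each edge. Thus, in this model, curvature does not limit the number of vertices
in a ball. We look instead for restrictions on the random walk, with no
assumption on the girth.

\begin{definition}[Expansion and entropy of a weight]
Let $G$ be connected and locally finite, and let $w>0$. Put
$d_x^w:=\sum_{y\sim x}w_{xy}$. The \emph{lazy walk} $(X_n)$ has transition
probabilities
\[
P(x,x)=\frac12,\qquad P(x,y)=\frac{w_{xy}}{2d_x^w}\quad(y\sim x),
\]
and $\Ent(X_n)$ is the Shannon entropy of $X_n$. If $G$ is finite, put
\[
w(F):=\sum_{e\in F}w_e\quad(F\subseteq E(G)),\qquad
\pi(x):=\frac{d_x^w}{2w(E(G))},\qquad
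\pi_{\max}:=\max_x\pi(x),
\]
and let $\lambda_1(w)$ be the spectral gap of the normalized weighted
Laplacian. A sequence of finite weighted graphs is a family of \emph{weighted
expanders} if $\lambda_1(w)$ stays bounded away from $0$ and $\pi_{\max}\to0$.
\end{definition}

For unweighted graphs of bounded degree, $\pi_{\max}\to0$ says that the number
of vertices tends to infinity, so this is the usual notion. Milman and Naor
asked whether bounded-degree expanders can be nonnegatively curved; the
question is Problem~T in Ollivier's list \cite{Ollivier2010}. Salez
\cite{Salez} proved that they cannot when $w\equiv1$. Our main result covers
all weights. Throughout, $D\ge2$ and $n\ge2$ are integers, and logarithms are
natural.

\begin{theorem}[No expansion under reweighting]
\label{thm:expansion}
Let $G$ be finite and connected with maximum degree at most $D$, and let $w>0$
satisfy $\kappa_{\LLY}^w(G)\ge-1/n$.
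\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $F\subseteq E(G)$ such that every component of $G-F$ has at
most $D^n$ vertices and
\[
w(F)\le17\sqrt{\frac{\log D}{\log n}}\;w(E(G)).
\]
\item If $\pi_{\max}\le D^{-2n}$, then
\[
\lambda_1(w)\le72\,\frac{\log D}{\log n}.
\]
\end{enumerate}
\end{theorem}

Under nonnegative curvature one may take any $n$. Part (i) then says that the
nonnegatively curved weighted graphs of maximum degree $D$ form a hyperfinite
family. Part (ii) gives an explicit curvature gap for expanders.

\begin{corollary}[Weighted expanders have negative curvature]
\label{cor:expanders}
Let $G$ be finite and connected with maximum degree at most $D$, and let $w>0$
satisfy $\lambda_1(w)\ge\lambda>0$. Put $n:=\lfloor D^{72/\lambda}\rfloor+1$.
If $\pi_{\max}\le D^{-2n}$, then some edge has curvature less than $-1/n$.
Moreover,
\[
\kappa_{\LLY}^w(G)\ge0
\quad\Longrightarrow\quad
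D\ge\Bigl(\log\frac1{\pi_{\max}}\Bigr)^{\lambda/76}.
\]
\end{corollary}

The degree bound is optimal up to the exponent. Indeed, Cayley graphs of
abelian groups are nonnegatively curved, and by Alon and Roichman \cite{AR}
they include expanders of degree $O(\log|V|)$.

Salez's theorem has been strengthened considerably. Quantitative forms were
given by M\"unch and Salez \cite{MS}, Hutchcroft and Lopez \cite{HL}, and
Brena, Hutchcroft, and M\"unch \cite{BHM}. Bai, Cheng, and Hua \cite{BCH}
proved polynomial volume growth, and Ding, Liu, and Zhou \cite{DLZ} showed that
a ball of radius $R$ has at most $(1+R)^{2/p_{\min}}$ vertices, where
\[
p_{\min}:=\inf_{x\sim y}\frac{w_{xy}}{d_x^w}.
\]
To our knowledge, all earlier results of this kind require a lower bound on
$p_{\min}$. The arguments of \cite{Salez,DLZ}, for example, use that the walk
crosses the first edge of any geodesic with a definite probability. With
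arbitrary weights, geodesics may run through edges and vertices that the walk
almost never visits. These cannot be deleted, since they determine the metric
and hence the curvature.

Our argument never moves the walk along a geodesic. It applies to infinite
graphs and to every starting point.

\begin{theorem}[Sublinear entropy]
\label{thm:entropy}
Let $G$ be connected with maximum degree at most $D$, and let $w>0$ satisfy
$\kappa_{\LLY}^w(G)\ge-1/n$. Then the lazy walk from any vertex satisfies
\[
\Ent(X_n)\le108(\log D)^2\frac n{\log n}.
\]
\end{theorem}

Following \cite{BC}, call a random rooted weighted graph $(G,w,o)$
\emph{stationary} if its law, up to isomorphism, is unchanged when the root
takes one step of the lazy walk. A function is \emph{harmonic} if its weighted
Laplacian vanishes.

\begin{corollary}[Stationary Liouville property]
\label{cor:liouville}
Let $(G,w,o)$ be stationary. Assume that almost surely $G$ is connected with
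maximum degree at most $D$ and $\kappa_{\LLY}^w(G)\ge0$. Then almost surely
every bounded harmonic function on $(G,w)$ is constant.
\end{corollary}

If $p_{\min}>0$, nonnegative curvature gives $\Ent(X_n)=O(\log n)$ by
\cite{DLZ}, and it gives the Liouville property without stationarity by a
theorem of Jost, M\"unch, and Rose \cite{JMR}. One might expect a degree bound
to be enough for both. It is enough for neither.

\begin{theorem}[Power-law entropy in positive curvature]
\label{thm:example}
There are an infinite connected graph $G$ of maximum degree at most $33$, a
weight $w>0$, a vertex $o$, and a constant $c>0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\kappa_{\LLY}^w(e)>0$ for every $e\in E(G)$;
\item the lazy walk from $o$ satisfies
$\Ent(X_n)\ge c\,n^{1/4}(\log n)^{-3/4}$ for all large $n$;
\item the space of bounded harmonic functions is infinite-dimensional.
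\end{enumerate}
\end{theorem}

The largest possible entropy growth therefore lies between $n^{1/4-o(1)}$ and
$n/\log n$. We do not determine it. We also do not know whether, under
nonnegative curvature, the size of the pieces in
Theorem~\ref{thm:expansion}(i) can be made polynomial in the reciprocal of the
deleted fraction of the weight.

Section~\ref{sec:prelim} fixes notation and records two standard estimates.
Section~\ref{sec:entropy} establishes the averaged Hellinger estimate on which
all our upper bounds rest, and derives Theorem~\ref{thm:entropy} and
Corollary~\ref{cor:liouville}. Section~\ref{sec:expansion} proves
Theorem~\ref{thm:expansion} and Corollary~\ref{cor:expanders}.
Section~\ref{sec:example} contains the construction for
Theorem~\ref{thm:example}.

\section{Weighted Lin--Lu--Yau curvature and basic estimates}
\label{sec:prelim}

All graphs are simple and have at least one edge. We write $d$ for the
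combinatorial distance, $N[x]$ for the closed neighborhood of $x$, $\Lip(1)$
for the set of $1$-Lipschitz functions, and $W_1$ for the Wasserstein distance
associated with $d$. The normalized weighted Laplacian is
\[
\Delta_wf(x):=\frac1{d_x^w}\sum_{y\sim x}w_{xy}\bigl(f(y)-f(x)\bigr),
\]
so that $P=I+\frac12\Delta_w$. By \cite[Theorem~2.1]{MW}, the curvature of an
edge $xy$ is
\begin{equation}
\label{eq:dual}
\kappa_{\LLY}^w(x,y)
=\inf\{\Delta_wf(x)-\Delta_wf(y):f\in\Lip(1),\ f(y)-f(x)=1\},
\end{equation}
and the reader may take this as the definition. If the maximum degree is at
most $D$, then for every vertex $y$ and integer $R\ge0$,
\begin{equation}
\label{eq:ball}
|\{z:1\le d(y,z)\le R\}|\le D\sum_{i=0}^{R-1}(D-1)^i\le D^R.
\end{equation}

The following well-known consequence of \eqref{eq:dual} is the only use of
curvature in our upper bounds.

\begin{lemma}[Wasserstein estimate]
\label{lem:wasserstein}
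If $\kappa_{\LLY}^w(G)\ge-1/n$, then
\[
W_1\bigl(P^m(x,\cdot),P^m(y,\cdot)\bigr)\le\frac74
\qquad(x\sim y,\ 0\le m\le n).
\]
\end{lemma}

\begin{proof}
Let $f\in\Lip(1)$ be integer-valued and let $x\sim y$. Then
\[
Pf(y)-Pf(x)=f(y)-f(x)-\tfrac12\bigl(\Delta_wf(x)-\Delta_wf(y)\bigr).
\]
If $f(y)-f(x)=1$, this is at most $1+1/(2n)$ by \eqref{eq:dual}. Otherwise it
is at most $1$, because $|\Delta_wf|\le1$. A general $f\in\Lip(1)$ equals
$\int_0^1\lfloor f+t\rfloor\,dt$, an average of integer-valued functions in
$\Lip(1)$. Hence $P$ multiplies Lipschitz constants by at most $1+1/(2n)$. The
claim follows from Kantorovich duality and $\sqrt e<7/4$.
\end{proof}

For finitely supported probability measures $\nu$ and $\mu$, put
\[
h(\nu,\mu):=\sum_y\bigl(\sqrt{\nu(y)}-\sqrt{\mu(y)}\bigr)^2,
\qquad
\KL(\nu\,\|\,\mu):=\sum_y\nu(y)\log\frac{\nu(y)}{\mu(y)}.
\]
Thus $h$ is the squared Hellinger distance. The Cauchy--Schwarz inequality
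gives
\begin{equation}
\label{eq:l1}
\|\nu-\mu\|_1\le2\sqrt{h(\nu,\mu)}.
\end{equation}

\begin{lemma}[Relative entropy estimate]
\label{lem:kl}
If $\nu\le M\mu$, then $\KL(\nu\,\|\,\mu)\le(3+\log M)\,h(\nu,\mu)$.
\end{lemma}

\begin{proof}
Put $r:=\sqrt{\nu/\mu}$ on the support of $\mu$, and
$\varphi(t):=2t^2\log t-t^2+1$. Then $\KL(\nu\,\|\,\mu)=\sum\mu\,\varphi(r)$
and $h(\nu,\mu)=\sum\mu\,(r-1)^2$. We use $\log t\le t-1$. For $t\le1$ it gives
\[
\varphi(t)\le(2t+1)(t-1)^2\le3(t-1)^2,
\]
and for $t\ge1$ it gives
\[
\varphi(t)-2(t-1)^2\log t=2(2t-1)\log t-t^2+1\le3(t-1)^2.
\]
Since $r^2\le M$ and $M\ge1$, the claim follows.
\end{proof}

\section{Local overlap and the entropy bound}
\label{sec:entropy}

Fix $n$ and reveal the steps of the walk one at a time. The conditional law of
$X_n$ is then a measure-valued martingale which ends at a point mass. This is a
localization process in the sense of Chen and Eldan \cite{CE}. Measuring what a
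single step reveals about $X_n$ is the basis of the entropy method; see
\cite{KV,BDKY}.

We will show that most steps reveal little. By Lemma~\ref{lem:wasserstein},
each step changes the conditional law mainly by moving mass over a bounded
distance. An informative step must therefore change the relative likelihood of
nearby vertices, and this lowers a bounded concave functional.

\subsection{The overlap functional}

Fix an integer $R\ge0$, and let $S_R$ be the set of ordered pairs $(y,z)$ with
$1\le d(y,z)\le R$. Define the \emph{local overlap} of a finitely supported
probability measure $\mu$ by
\[
\Phi(\mu):=\sum_{(y,z)\in S_R}\sqrt{\mu(y)\mu(z)}.
\]
If the maximum degree is at most $D$, then \eqref{eq:ball} and
$\sqrt{ab}\le(a+b)/2$ give
\begin{equation}
\label{eq:overlap-bound}
0\le\Phi(\mu)\le D^R.
\end{equation}
For a probability measure $\nu$ supported in the support of $\mu$, put
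$r:=\sqrt{\nu/\mu}$ and
\[
\Gamma(\nu,\mu):=\sum_{(y,z)\in S_R}\sqrt{\mu(y)\mu(z)}\,
\bigl(r(y)-r(z)\bigr)^2,
\]
where terms with $\mu(y)\mu(z)=0$ are omitted.

\begin{lemma}[Overlap identity]
\label{lem:overlap}
If $\mu=\sum_up_u\nu_u$ is a finite convex combination with all $p_u>0$, then
\[
\sum_up_u\Gamma(\nu_u,\mu)=2\Bigl(\Phi(\mu)-\sum_up_u\Phi(\nu_u)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $r_u:=\sqrt{\nu_u/\mu}$. Expand the square in the definition of $\Gamma$,
and use
\[
\sum_up_ur_u(y)^2=1,
\qquad
\sqrt{\mu(y)\mu(z)}\,r_u(y)r_u(z)=\sqrt{\nu_u(y)\nu_u(z)}.
\qedhere
\]
\end{proof}

\begin{lemma}[Transport--overlap inequality]
\label{lem:transport}
If $\nu$ is supported in the support of $\mu$, then
\[
h(\nu,\mu)\le\frac{2W_1(\nu,\mu)}{R+1}+\sqrt{\Gamma(\nu,\mu)}.
\]
\end{lemma}

\begin{proof}
On the support of $\mu$ put $g:=(r-1)/(r+1)$, so that $|g|\le1$. Let $\gamma$
be an optimal coupling of $\nu$ and $\mu$. Since $(r^2-1)g=(r-1)^2$,
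\begin{equation}
\label{eq:h-coupling}
h(\nu,\mu)=\sum_y\bigl(\nu(y)-\mu(y)\bigr)g(y)
=\sum_{y,z}\gamma(y,z)\bigl(g(y)-g(z)\bigr).
\end{equation}
By Markov's inequality, the pairs with $d(y,z)>R$ contribute at most
$2W_1(\nu,\mu)/(R+1)$. For any pair in the support of $\gamma$,
\[
\gamma(y,z)\le\min\{\nu(y),\mu(z)\}\le r(y)\sqrt{\mu(y)\mu(z)}
\]
and
\[
|g(y)-g(z)|=\frac{2|r(y)-r(z)|}{(1+r(y))(1+r(z))}.
\]
Since $4r(y)\le(1+r(y))^2$, it follows that
\[
\sum_{(y,z)\in S_R}\gamma(y,z)\bigl(g(y)-g(z)\bigr)^2\le\Gamma(\nu,\mu).
\]
By the Cauchy--Schwarz inequality, the pairs in $S_R$ contribute at most
$\sqrt{\Gamma(\nu,\mu)}$ to \eqref{eq:h-coupling}.
\end{proof}

The next theorem uses neither reversibility nor laziness.

\begin{theorem}[Averaged Hellinger estimate]
\label{thm:hellinger}
Let $G$ be connected with maximum degree at most $D$. Let $P$ be any Markov
kernel on $V(G)$ such that $P(x,\cdot)$ is supported in $N[x]$ for every $x$,
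and assume
\begin{equation}
\label{eq:L}
W_1\bigl(P^m(x,\cdot),P^m(y,\cdot)\bigr)\le L
\qquad(x\sim y,\ 0\le m<n).
\end{equation}
Let $(X_s)$ be the corresponding chain, with any initial law, and put
$\mu_s:=P^{n-s}(X_s,\cdot)$ for $0\le s\le n$. Then
\[
\biggl(\frac1n\sum_{s=0}^{n-1}
\EE\bigl[h(\mu_{s+1},\mu_s)^2\bigr]\biggr)^{1/2}
\le(8L+4)\frac{\log D}{\log n}.
\]
\end{theorem}

\begin{proof}
Condition on $X_s=x$, and put $p_u:=P(x,u)$ and $\nu_u:=P^{n-s-1}(u,\cdot)$.
Then $\mu_s=\sum_up_u\nu_u$, and $\mu_{s+1}=\nu_u$ when $X_{s+1}=u$. Any two
vertices of $N[x]$ are at distance at most $2$. Hence \eqref{eq:L} and the
convexity of $W_1$ give $W_1(\mu_{s+1},\mu_s)\le2L$. By
Lemma~\ref{lem:transport},
\begin{equation}
\label{eq:one-step}
h(\mu_{s+1},\mu_s)\le\frac{4L}{R+1}+\sqrt{\Gamma(\mu_{s+1},\mu_s)}.
\end{equation}
By Lemma~\ref{lem:overlap} and \eqref{eq:overlap-bound},
\[
\sum_{s=0}^{n-1}\EE\,\Gamma(\mu_{s+1},\mu_s)
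=2\,\EE\bigl[\Phi(\mu_0)-\Phi(\mu_n)\bigr]\le2D^R.
\]
Applying Minkowski's inequality to \eqref{eq:one-step}, we bound the left-hand
side in the theorem by
\[
\frac{4L}{R+1}+\sqrt{\frac{2D^R}n}.
\]
Choose $R:=\lfloor\log n/(2\log D)\rfloor$. The first term is at most
$8L\log D/\log n$. The second is at most $\sqrt2\,n^{-1/4}$, and
$\sqrt2\,n^{-1/4}\log n\le4\sqrt2/e<4\log2$.
\end{proof}

For the lazy walk of a weight with $\kappa_{\LLY}^w(G)\ge-1/n$,
Lemma~\ref{lem:wasserstein} allows $L=7/4$. The bound in
Theorem~\ref{thm:hellinger} is then
\[
\theta_n:=18\,\frac{\log D}{\log n}.
\]

\subsection{Entropy and harmonic functions}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For a convex combination $\mu=\sum_up_u\nu_u$, one has
\[
\Ent(\mu)-\sum_up_u\Ent(\nu_u)=\sum_up_u\KL(\nu_u\,\|\,\mu).
\]
Since $\mu_0$ is the law of $X_n$ and $\mu_n$ is a point mass, this gives
\[
\Ent(X_n)=\sum_{s=0}^{n-1}\EE\,\KL(\mu_{s+1}\,\|\,\mu_s).
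\]
Put $M_s:=1/P(X_s,X_{s+1})$. Then $\mu_{s+1}\le M_s\mu_s$ and
$\EE M_s\le D+1$. The function $(3+\log t)^2$ is concave and increasing on
$[1,\infty)$, so
\[
\EE\bigl[(3+\log M_s)^2\bigr]\le\bigl(3+\log(D+1)\bigr)^2\le(6\log D)^2.
\]
Lemma~\ref{lem:kl}, the Cauchy--Schwarz inequality, and
Theorem~\ref{thm:hellinger} now yield
\[
\Ent(X_n)\le6\log D\cdot n\theta_n=108(\log D)^2\frac n{\log n}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:liouville}]
For $u\in N[x]$, put
\[
Z(x,u):=\inf_{m\ge0}h\bigl(P^m(u,\cdot),P^{m+1}(x,\cdot)\bigr).
\]
Start the walk at $o$, and take expectations over both the graph and the walk.
By stationarity, $\EE Z(X_s,X_{s+1})$ does not depend on $s$. By
Theorem~\ref{thm:hellinger}, it is at most $\theta_n$ for every $n$, and hence
is zero. Given the graph, the walk crosses each oriented edge with positive
probability. Thus almost surely $Z(x,u)=0$ for all $x\sim u$. If $f$ is bounded
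and harmonic, then $Pf=f$, and \eqref{eq:l1} gives
\[
|f(u)-f(x)|\le2\|f\|_\infty\sqrt{Z(x,u)}=0.
\qedhere
\]
\end{proof}

\begin{remark}
Condition \eqref{eq:L} holds for all $n$ whenever $P$ has nonnegative Ollivier
curvature for some metric $\rho$ with $d\le\rho\le Ld$. Our upper bounds
therefore persist, with constants depending on $L$, if the metric is also
changed by a bounded factor. The metric $\rho$ need not be a path metric.
\end{remark}

The maximum average degree, which governs the results of \cite{Xia}, cannot
replace the maximum degree in Theorem~\ref{thm:entropy}.

\begin{example}[Cones over cubic graphs]
Let $B$ be a cubic graph with $N$ vertices and girth greater than $2n$. Add two
adjacent vertices $a,a'$, each joined to all of $B$. The resulting graph has
diameter $2$ and maximum average degree less than $7$. Give weight $1$ to the
edges of $B$, weight $W$ to $aa'$, and weight $\varepsilon$ to the other edges.
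For $xy\in E(B)$, pair the two other neighbors of $x$ in $B$ with those of $y$.
Paired vertices are at distance at most $2$, so \eqref{eq:dual} gives
$\kappa_{\LLY}^w(x,y)\ge2\varepsilon/(3+2\varepsilon)$. It also gives
\[
\kappa_{\LLY}^w(x,a)\ge\frac{\varepsilon}{3+2\varepsilon}
-\frac{N\varepsilon}{W+N\varepsilon},
\qquad
\kappa_{\LLY}^w(a,a')\ge1.
\]
All curvatures are positive when $W$ is large. As $\varepsilon\to0$, the
entropy at time $n$ of the walk from $x\in V(B)$ tends to that of the lazy walk
on the $3$-regular tree, which is linear in $n$.
\end{example}

\section{Finite partitions and the spectral gap}
\label{sec:expansion}

In this section $G$, $w$, $D$, and $n$ are as in Theorem~\ref{thm:expansion},
and $E:=E(G)$.

\begin{lemma}[A slowly varying family of measures]
\label{lem:family}
There is an integer $0\le m<n$ such that the measures $\nu_x:=P^m(x,\cdot)$
satisfy
\[
\frac1{w(E)}\sum_{xy\in E}w_{xy}\,h(\nu_x,\nu_y)\le4\theta_n.
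\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:hellinger} with initial law $\pi$, so that every $X_s$
has law $\pi$. For some $m<n$, writing $\bar\nu_x:=P^{m+1}(x,\cdot)$, we obtain
\[
\sum_x\pi(x)\sum_{u\in N[x]}P(x,u)\,h(\nu_u,\bar\nu_x)\le\theta_n.
\]
We have $h(\nu_x,\nu_u)\le2h(\nu_x,\bar\nu_x)+2h(\nu_u,\bar\nu_x)$ and
$P(x,x)=1/2$. Hence
\[
\sum_{u\sim x}\frac{w_{xu}}{d_x^w}\,h(\nu_x,\nu_u)
\le4\sum_{u\in N[x]}P(x,u)\,h(\nu_u,\bar\nu_x).
\]
Averaging over $x$ with respect to $\pi$ proves the claim.
\end{proof}

To turn these measures into a partition we follow Hutchcroft and Lopez
\cite{HL}, using the simultaneous coupling studied by Angel and Spinka
\cite{AS}.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Take $m$ and $(\nu_x)$ from Lemma~\ref{lem:family}.

(i) Let $(\xi_z)_{z\in V(G)}$ be independent exponential variables of mean $1$.
Let $\ell(x)$ be the vertex $z$ in the support of $\nu_x$ that minimizes
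$\xi_z/\nu_x(z)$. For $z$ in the supports of both $\nu_x$ and $\nu_y$,
\[
\PP\bigl(\ell(x)=\ell(y)=z\bigr)
=\biggl(\sum_u\max\Bigl\{\frac{\nu_x(u)}{\nu_x(z)},
\frac{\nu_y(u)}{\nu_y(z)}\Bigr\}\biggr)^{-1}
\ge\frac{\min\{\nu_x(z),\nu_y(z)\}}{\sum_u\max\{\nu_x(u),\nu_y(u)\}}.
\]
Put $t:=\frac12\|\nu_x-\nu_y\|_1$. Summing over $z$ and using \eqref{eq:l1},
\[
\PP\bigl(\ell(x)\ne\ell(y)\bigr)\le1-\frac{1-t}{1+t}\le2t
\le2\sqrt{h(\nu_x,\nu_y)}.
\]
Let $F$ be the set of edges $xy$ with $\ell(x)\ne\ell(y)$. By
Lemma~\ref{lem:family} and the Cauchy--Schwarz inequality,
\[
\EE\,w(F)\le4\sqrt{\theta_n}\,w(E)\le17\sqrt{\frac{\log D}{\log n}}\,w(E).
\]
Fix an outcome for which $w(F)$ is at most its mean. On each component of
$G-F$ the label $\ell$ is constant, and the component lies within distance $m$
of that label. By \eqref{eq:ball}, it has at most $1+D^m\le D^n$ vertices.

(ii) For every $f:V(G)\to\R$, the variational formula for the spectral gap
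gives
\[
\lambda_1(w)\sum_{x,y}\pi(x)\pi(y)\bigl(f(x)-f(y)\bigr)^2
\le\frac1{w(E)}\sum_{xy\in E}w_{xy}\bigl(f(x)-f(y)\bigr)^2.
\]
Apply this to $f(x)=\sqrt{\nu_x(z)}$ and sum over $z$. We obtain
\[
\lambda_1(w)\sum_{x,y}\pi(x)\pi(y)\,h(\nu_x,\nu_y)\le4\theta_n.
\]
If $d(x,y)>2m$, then $\nu_x$ and $\nu_y$ have disjoint supports and
$h(\nu_x,\nu_y)=2$. Every ball of radius $2m$ has $\pi$-measure at most
$(1+D^{2n-2})D^{-2n}\le1/2$. The double sum is therefore at least $1$, and
$\lambda_1(w)\le4\theta_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expanders}]
The choice of $n$ gives $72\log D/\log n<\lambda$, so the first assertion
follows from Theorem~\ref{thm:expansion}(ii). If the curvature is nonnegative,
we conclude that $\pi_{\max}>D^{-2n}$. Since $4\log D\le D^2$ and
$\lambda\le2$,
\[
\log\frac1{\pi_{\max}}<2n\log D\le4D^{72/\lambda}\log D\le D^{76/\lambda}.
\qedhere
\]
\end{proof}

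\section{Positive curvature with power-law entropy}
\label{sec:example}

The graph of Theorem~\ref{thm:example} consists of finite levels through which
the walk drifts. It carries a binary word, stored as a leaf of a tree. To
produce a new letter, it runs a fair walk on a path until absorption at one of
the two ends. The product of the tree and the path is then folded onto a taller
tree, which frees the path coordinate for the next letter. The folding does not
increase distances and keeps the degree bounded.

\subsection{From rates to edge weights}

A \emph{rate function} $q$ on a graph $\Lambda$ assigns a number $q(x,y)\ge0$
to each ordered pair of adjacent vertices. Put
\[
|q|(x):=\sum_{y\sim x}q(x,y),
\qquad
L_qf(x):=\sum_{y\sim x}q(x,y)\bigl(f(y)-f(x)\bigr),
\]
and define $\kappa_q(x,y)$ by \eqref{eq:dual} with $L_q$ in place of
$\Delta_w$. Replacing $f$ by $-f$ shows that $\kappa_q$ is symmetric in $x$ and
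$y$. The definition also gives
\begin{equation}
\label{eq:rates}
\kappa_{q+q'}\ge\kappa_q+\kappa_{q'},
\qquad
\kappa_q(x,y)\ge-|q|(x)-|q|(y).
\end{equation}
If a map $\Theta$ satisfies $\Theta(x)\in N[x]$ for all $x$, let $q_\Theta$ be
the rate function with $L_{q_\Theta}f=f\circ\Theta-f$. Then
\begin{equation}
\label{eq:map}
\kappa_{q_\Theta}(x,y)\ge1-d\bigl(\Theta(x),\Theta(y)\bigr).
\end{equation}
We call a map between graphs \emph{nonexpanding} if it sends adjacent vertices
to equal or adjacent vertices. The symbols $\mathbin{\square}$ and $\boxtimes$
denote the Cartesian and the strong product.

\begin{lemma}[Realization by positive weights]
\label{lem:realization}
Let $\Lambda$ be connected with maximum degree at most $D_0$. Suppose that
$V(\Lambda)$ is partitioned into finite sets $C_1,C_2,\ldots$, each inducing a
forest. Let $q$ be a rate function with $|q|<1/2$ at every vertex,
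$\kappa_q>0$ on every edge, and
\[
q(y,x)=0\qquad(x\in C_i,\ y\in C_j,\ i<j).
\]
Then for every $\eta:V(\Lambda)\to(0,\infty)$ there are a rate function
$q'\ge q$ with $|q'-q|\le\eta$, and a weight $w>0$ on $\Lambda\boxtimes K_2$,
such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\kappa_{\LLY}^w(e)>0$ for every edge $e$;
\item the first coordinate of the lazy walk is a Markov chain which moves from
$x$ to a neighbor $y$ with probability $q'(x,y)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decrease $\eta$ so that $|q|+\eta\le1/2$ and $\eta(x)<\kappa_q(x,y)/2$ whenever
$y\sim x$. For adjacent $x\in C_i$ and $y\in C_j$ with $i\le j$, put
\[
q'(x,y):=q(x,y)+\frac{\eta(x)}{D_0}.
\]
Since $C_j$ induces a forest, there is a positive function $m$ on $C_j$ such
that
\begin{equation}
\label{eq:balance}
m(x)q'(x,y)=m(y)q'(y,x)
\end{equation}
on every edge inside $C_j$. For $j=2,3,\ldots$ in turn, multiply $m|_{C_j}$ by
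a constant so large that
\[
\frac{m(x)q'(x,y)}{m(y)}\le\frac{\eta(y)}{D_0}
\]
on each of the finitely many edges joining $y\in C_j$ to a vertex $x$ of an
earlier class. Define $q'(y,x)$ to be the left-hand side. Now $q'$ is positive,
\eqref{eq:balance} holds on all edges, $q'\ge q$, and $|q'-q|\le\eta$. By
\eqref{eq:rates}, $\kappa_{q'}>0$ on every edge.

For $x\sim y$ and $a,b\in\{0,1\}$, define
\[
w_{(x,a)(y,b)}:=\tfrac12m(x)q'(x,y),
\qquad
w_{(x,0)(x,1)}:=m(x)\bigl(1-|q'|(x)\bigr).
\]
Then $d^w_{(x,a)}=m(x)$, which proves (ii). By \eqref{eq:dual}, the edge
$(x,0)(x,1)$ has curvature $2-|q'|(x)>0$.

Let $x\sim y$, and let $f\in\Lip(1)$ satisfy $f(x,a)=0$ and $f(y,b)=1$. The
four vertices over $x$ and $y$ form a clique, so
\[
\alpha:=f(x,1-a)\ge0,\qquad\beta:=1-f(y,1-b)\ge0.
\]
Put $g(x):=0$, $g(y):=1$, and $g(u):=\frac12(f(u,0)+f(u,1))$ for $u\ne x,y$.
Then $g$ is $1$-Lipschitz on $\Lambda$, and
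\begin{align*}
\Delta_wf(x,a)&=L_{q'}g(x)-\tfrac12q'(x,y)\beta+\bigl(1-|q'|(x)\bigr)\alpha,\\
\Delta_wf(y,b)&=L_{q'}g(y)+\tfrac12q'(y,x)\alpha-\bigl(1-|q'|(y)\bigr)\beta.
\end{align*}
Since $|q'|\le1/2$, the difference is at least $\kappa_{q'}(x,y)>0$.
\end{proof}

\subsection{Writing and folding}

Let $k\ge1$. The vertices of the tree $T_k$ are the empty word $\varnothing$
and the words ${*}s$, where $s$ is a word in $\{+,-\}$ of length at most $k-1$.
Write $|v|\in\{0,\ldots,k\}$ for the length of $v$. Each nonempty word $v$ is
adjacent to its parent $v^-$, obtained by deleting the last letter. Let $I_k$
be the path on $\{-k,\ldots,k\}$. We regard it as a tree rooted at $0$, with
parent map $y^-:=y-\sgn y$.

Put $B_k:=T_k\mathbin{\square}I_k$. For $0\le i\le k$, let $A_{k,i}$ be the
subgraph of $T_k\boxtimes I_k$ induced by
\[
\bigl\{(v,y):\bigl||v|-|y|\bigr|\le i\bigr\}.
\]
These graphs are connected and have maximum degree at most $11$. The identity
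map from $B_k$ to $A_{k,k}$ is nonexpanding. Define
$\Psi:A_{k,i}\to A_{k,i-1}$ for $i\ge1$, and $\phi:A_{k,0}\to B_{k+1}$, by
\[
\Psi(v,y):=
\begin{cases}
(v^-,y),&|v|>|y|,\\
(v,y^-),&|v|<|y|,\\
(v,y),&|v|=|y|,
\end{cases}
\qquad
\begin{aligned}
\phi(\varnothing,0)&:=({*},0),\\
\phi({*}s,y)&:=({*}\sigma s,0),
\end{aligned}
\]
where $\sigma\in\{+,-\}$ is the sign of $y$.

\begin{lemma}[Folding]
\label{lem:folding}
The maps $\Psi$ and $\phi$ are nonexpanding. Every vertex has at most four
preimages under $\Psi$, and $\phi$ is injective.
\end{lemma}

\begin{proof}
Let $(v,y)\sim(v',y')$ in $A_{k,i}$ with $|v|\le|v'|$. The first coordinates of
their images under $\Psi$ are equal or adjacent, unless $v$ is the parent of
$v'$ and only $v$ is shortened. This cannot happen, because $|v|>|y|$ would
give $|v'|>|y|+1\ge|y'|$. The same argument applies to the second coordinates.

A preimage of $(v,y)$ under $\Psi$ is either $(v,y)$ or is obtained by
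replacing one coordinate by a child. This leaves at most four candidates if
$y\ne0$. If $y=0$, the vertices $(v,\pm1)$ are preimages only for
$v=\varnothing$, which has just one child.

In $A_{k,0}$, a vertex is determined by $v$ and the sign of $y$, so $\phi$ is
injective. Every edge of $A_{k,0}$ has the form $(v,y)(v^-,y^-)$, and the word
of $\phi(v^-,y^-)$ is the parent of the word of $\phi(v,y)$.
\end{proof}

The \emph{writing rate} $r_k$ on $B_k$ equals $1/2$ from $(v,y)$ to each of
$(v,y\pm1)$ when $|y|<k$, and is zero otherwise.

\begin{lemma}[Curvature within a level]
\label{lem:level}
On every edge of $B_k$ one has $\kappa_{r_k}\ge0$. Moreover, each of the graphs
$B_k$ and $A_{k,i}$ carries a rate function $c$ with $|c|\le1$ and $\kappa_c>0$
on every edge, none of whose moves increases $|v|$.
\end{lemma}

\begin{proof}
Let $zz'$ be an edge of $B_k$, and let $f\in\Lip(1)$ satisfy $f(z')-f(z)=1$.
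Suppose that both endpoints have $|y|<k$. Shifting both by $+1$, or both by
$-1$, gives another edge, so $L_{r_k}f(z)\ge L_{r_k}f(z')$. If both have
$|y|=k$, then both terms vanish. In the remaining case, by symmetry, only $z'$
has $|y|=k$. Then $z$ moves to $z'$ at rate $1/2$, and
$L_{r_k}f(z)\ge\frac12-\frac12=0=L_{r_k}f(z')$.

For $0\le a,b\le k$, let $\Theta_{a,b}$ replace $v$ by $v^-$ if $|v|>a$, and
replace $y$ by $y^-$ if $|y|>b$. It is nonexpanding in each coordinate. If
$|a-b|\le i$, it maps $A_{k,i}$ to itself. Indeed, if only $v$ changes, then
$|v|-|y|$ decreases to a value at least $a-b$. If only $y$ changes, it
increases to a value at most $a-b$. The endpoints of an edge $(v,y)(v',y')$ of
$A_{k,i}$ have the same image when
\[
a=\min\{|v|,|v'|\},\qquad b=\min\{|y|,|y'|\},
\]
and these values satisfy $|a-b|\le i$. By \eqref{eq:rates} and \eqref{eq:map},
we may take for $c$ the average of $q_{\Theta_{a,b}}$ over all pairs with
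$|a-b|\le i$.

On $B_k$, average instead over the maps $\Theta_{a,k}$ and $\Theta_{k,b}$. Each
changes only one coordinate and is nonexpanding on $B_k$, and every edge is
collapsed by one of them.
\end{proof}

\subsection{The weighted graph}

Put
\[
\varepsilon_k:=\frac{c_0}{k\log^2(k+1)},\qquad
N_k:=\Bigl\lceil\frac{4k^2\log(k+1)}{\varepsilon_k}\Bigr\rceil,\qquad
\delta_j:=\frac{2^{-j}}{100}\quad(j\ge0),
\]
where $c_0$ is chosen so that $\sum_{k\ge1}\varepsilon_k=1/20$.
\emph{Phase $k$} is the sequence of graphs and maps
\[
\underbrace{B_k\xrightarrow{\mathrm{id}}\cdots\xrightarrow{\mathrm{id}}B_k}
_{N_k\text{ copies}}
\xrightarrow{\mathrm{id}}A_{k,k}\xrightarrow{\Psi}A_{k,k-1}
\xrightarrow{\Psi}\cdots\xrightarrow{\Psi}A_{k,0},
\]
and $\phi$ leads from its last graph to the first graph of phase $k+1$.
Concatenating the phases gives finite graphs $\Lambda_0,\Lambda_1,\ldots$,
called \emph{levels}, and nonexpanding maps $F_j:\Lambda_j\to\Lambda_{j+1}$.
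Let $\Lambda$ be the disjoint union of the levels, together with an edge from
each $z\in V(\Lambda_j)$ to $F_j(z)$. It is connected, and by
Lemma~\ref{lem:folding} its maximum degree is at most $11+1+4=16$.

Put $e_j:=\varepsilon_k$ if exactly one of $\Lambda_j,\Lambda_{j+1}$ is a copy
of some $B_k$, and $e_j:=0$ otherwise. Then $\sum_je_j\le1/10$. Define
\[
a_j:=\frac14+\sum_{i\ge j}(e_i+2\delta_i).
\]
Let $q$ be the sum of the following three rate functions on $\Lambda$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item rate $a_j$ from each $z\in V(\Lambda_j)$ to $F_j(z)$;
\item the rates $\varepsilon_kr_k$ on each copy of $B_k$;
\item the rates $\delta_jc$ on $\Lambda_j$, with $c$ from
Lemma~\ref{lem:level}.
\end{enumerate}

\begin{lemma}[Curvature of the combined rates]
\label{lem:combined}
One has $|q|<1/2$ at every vertex and $\kappa_q>0$ on every edge of $\Lambda$.
\end{lemma}

\begin{proof}
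We have $|q|\le a_0+\frac1{20}+\frac1{100}\le\frac9{20}$. By \eqref{eq:rates},
we may estimate the curvatures of the three parts separately.

Consider an edge inside $\Lambda_j$. Part (a) contributes at least $0$, because
$F_j$ is nonexpanding. A $1$-Lipschitz function on $\Lambda$ restricts to a
$1$-Lipschitz function on $\Lambda_j$. Hence Lemma~\ref{lem:level} shows that
(b) contributes at least $0$ and that (c) contributes a positive amount.

Now let $z\in V(\Lambda_j)$ and $z'=F_j(z)$, and let $f\in\Lip(1)$ satisfy
$f(z')-f(z)=1$. Part (a) contributes at least $a_j-a_{j+1}=e_j+2\delta_j$ to
$L_qf(z)-L_qf(z')$. Part (c) contributes at least $-\delta_j-\delta_{j+1}$. If
both levels are copies of $B_k$, part (b) contributes
\[
\varepsilon_k\sum_ur_k(z,u)\bigl(1+f(u)-f(F_j(u))\bigr)\ge0.
\]
In every other case it contributes at least $-e_j$. Therefore
$\kappa_q(z,z')\ge\delta_j-\delta_{j+1}>0$.
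\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Partition $V(\Lambda)$ according to the level and the length $|v|$. Order the
classes by increasing level and, within a level, by decreasing length. Each
class induces a disjoint union of paths, and no move of $q$ leads to an earlier
class. Apply Lemma~\ref{lem:realization} with $\eta=\delta_j$ on $\Lambda_j$.
It gives rates $q'$ and a weight $w$ on $G:=\Lambda\boxtimes K_2$ satisfying
(i). The maximum degree of $G$ is at most $2\cdot16+1=33$. Let $o$ be a vertex
over $({*},0)\in V(\Lambda_0)$.

We compare the walk with a simpler chain. Let $q^0$ be the sum of (a) and (b).
The \emph{ideal chain} starts at $({*},0)\in V(\Lambda_0)$ and moves from $z$
to $z'$ with probability $q^0(z,z')/2$. Since $q'\ge q^0$, we can couple it
with the first coordinate of $(X_n)$ so that they agree until the first move
coming from $q'-q^0$. On $\Lambda_j$ we have $|q'-q^0|\le2\delta_j$. The
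probability that the first such move occurs on level $j$ is thus at most
$2\delta_j/a_j\le8\delta_j$. The two chains therefore agree forever with
probability at least $1-\frac{16}{100}$.

Let $Y_k$ be the $y$-coordinate of the ideal chain when it leaves the last copy
of $B_k$. Each phase starts with $y=0$, and the writing rates do not depend on
the word. Hence the $Y_k$ are independent and symmetric. We claim that
\begin{equation}
\label{eq:failure}
\PP(|Y_k|<k)\le(k+1)^{-3}.
\end{equation}
Regard writing moves as occurring at rate $\varepsilon_k$ also when $|y|=k$,
where they have no effect. The function $\psi(y):=\cos(\pi y/(2k))$ is
nonnegative on $I_k$ and vanishes at $\pm k$. Each writing move multiplies its
expectation by
\[
\cos\frac\pi{2k}=1-2\sin^2\frac\pi{4k}\le1-\frac1{k^2}.
\]
On each copy of $B_k$, independently, at least one writing move occurs with
probability $\varepsilon_k/(\varepsilon_k+a_j)\ge\varepsilon_k$. Thus
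\[
\EE\,\psi(Y_k)\le\Bigl(1-\frac{\varepsilon_k}{k^2}\Bigr)^{N_k}\le(k+1)^{-4}.
\]
For $|y|<k$ we have $\psi(y)\ge\sin(\pi/(2k))\ge1/k$, and \eqref{eq:failure}
follows.

Let $\mathcal G$ be the event that the two chains agree forever and $|Y_k|=k$
for every $k$. Since $\sum_{k\ge1}(k+1)^{-3}<1/4$, we have
$\PP(\mathcal G)>1/2$. Write $\sigma_k$ for the sign of $Y_k$. The map $\Psi$
fixes the vertices with $|v|=|y|=k$. By induction, on $\mathcal G$ the word
carried by the walk throughout phase $k+1$ is ${*}\sigma_k\cdots\sigma_1$.
Consequently, on $\mathcal G$, the word ends in $\sigma_k\cdots\sigma_1$ at all
times after phase $k$. By independence and symmetry,
\begin{equation}
\label{eq:bits}
\PP\bigl(\mathcal G\cap\{\sigma_k\cdots\sigma_1=s\}\bigr)\le2^{-k}
\qquad(s\in\{+,-\}^k).
\end{equation}

We now prove (ii). The first $k$ phases contain $O(k^4\log^3(k+1))$ levels. At
each step the ideal chain advances by one level with probability at least
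$1/8$. Put $k:=\lfloor c_1n^{1/4}(\log n)^{-3/4}\rfloor$ with $c_1>0$ small.
With probability tending to $1$, the ideal chain has completed phase $k$ by
time $n$. Let $\mathcal E$ be the intersection of this event with
$\mathcal G$, so that $\PP(\mathcal E)\ge1/2$ for large $n$. On $\mathcal E$,
the vertex $X_n$ determines $\sigma_1,\ldots,\sigma_k$. By \eqref{eq:bits},
$\PP(X_n=x\mid\mathcal E)\le2^{1-k}$ for every $x$. Concavity of entropy gives
\[
\Ent(X_n)\ge\PP(\mathcal E)\Ent(X_n\mid\mathcal E)\ge\frac{k-1}2\log2.
\]

For (iii), fix $k$. For $s\in\{+,-\}^k$, let $\mathcal A_s$ be the event that
the word of $X_n$ ends in $s$ for all large $n$. These events are disjoint,
invariant under time shifts, and cover $\mathcal G$. By \eqref{eq:bits}, at
least $2^{k-1}$ of them have positive probability. The functions
$f_s(x):=\PP_x(\mathcal A_s)$ are bounded and harmonic, and L\'evy's zero--one
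law gives $f_s(X_n)\to\mathbf 1_{\mathcal A_s}$ almost surely. The functions
$f_s$ with $\PP_o(\mathcal A_s)>0$ are therefore linearly independent. Since
$k$ is arbitrary, (iii) follows.
\end{proof}

\section*{Declaration of generative AI use}

This manuscript, including its proofs, was written by an AI language model.

\end{document}
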